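# A short proof that the Schonmann projection is a g-measure at every temperature below the critical one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Enter and Shlosman proved that, at sufficiently low temperature, the restriction of a pure phase of the planar Ising model to a line is a regular g-measure. We give an elementary proof that works for all $\beta>\beta_c$. It rests on a renewal inequality for half-plane partition functions, valid for every boundary condition on the wall.

## 1. Result and background

Let $\mu$ be the plus phase of the nearest-neighbour Ising model on $\mathbb Z^2$ in zero field, at inverse temperature $\beta>\beta_c=\frac12\log(1+\sqrt2)$. The *Schonmann projection* is the law of the spins $X_k=\sigma_{k,0}$, $k\in\mathbb Z$.

**Theorem.** *For every $\beta>\beta_c$ there is a continuous function $g:\{+,-\}^{\{1,2,\dots\}}\to(0,1)$ such that*
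$$\mu(X_0=+\mid X_1,X_2,\dots)=g(X_1,X_2,\dots)\quad\text{almost surely.}$$

By reflection and spin flip, the same holds for conditioning on the left and for the minus phase. So both projections are regular g-measures.

**Previous results.** Schonmann [1] showed that the projection is not Gibbsian. Bethuelsen and Conache [2] showed that its one-sided conditional probabilities are continuous almost everywhere, and left everywhere continuity open. Van Enter and Shlosman [3] proved the Theorem for sufficiently large $\beta$, and expected it to hold for all $\beta>\beta_c$.

To my knowledge, theirs is the only proof so far. It uses a cluster expansion, an effective random walk representation of contours, and the local limit theorems of [4] for walks conditioned to stay positive. It then analyses three families of pasts and states that the general case follows by combining them.

**What is new.** The proof below needs none of these tools, treats all pasts at once, and covers all $\beta>\beta_c$. Its main step is the renewal inequality (7). It has two inputs: the FKG inequality, and the classical asymptotics (1) of a single sequence, due to McCoy and Wu. The Appendix rederives (1) for completeness.

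**The idea.** A past $\omega$ acts as a wall, and an interface can be pinned to the plus sites of that wall. We attach a weight $u_k$ to a contact at site $k$. We then show that the influence of the past beyond distance $n$ is controlled both by $1/\sum_{k\le n}u_k$ and by $\sum_{k>n}u_k$. One of these two quantities tends to zero. This picture comes from renewal models of wetting [5], but the proof uses only partition functions.

Throughout, $C$ denotes a finite positive constant that depends only on $\beta$ and may change from line to line.

## 2. Words on a wall

We use the FKG inequality [6, Chapter 3] mainly in the following form.

**(M)** In a finite ferromagnetic Ising model, let $\eta\le\eta'$ be configurations on a set $B$, and let the event $E$ fix some spins outside $B$. The ratio $P(\sigma_B=\eta'\mid E)/P(\sigma_B=\eta\mid E)$ does not decrease when a spin fixed by $E$ is raised, or when a further spin is fixed to $+$.

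Indeed, up to a constant, this ratio is the expectation of an increasing function given $E$ and $\sigma_B=\eta$.

A *word* is a finite string of spins, written with the letters $\oplus$ and $\ominus$. Juxtaposition denotes concatenation, $|w|$ is the length of $w$, and $\bar w$ is $w$ with every spin flipped.

Let $Q=([-R,R]\times[0,R])\cap\mathbb Z^2$. Give its edges coupling $\beta$, except for the edges within the bottom row (the *wall*), which get $\beta/2$. For a configuration $\xi$ on the boundary cycle $\partial Q$, let $\mathcal Z(\xi)$ be the partition function. Let $\mathcal Z(\xi;E)$ be the contribution to it of an event $E$.

Write a word $w$ on the wall, put $+$ on the rest of $\partial Q$, divide the partition function by $\mathcal Z(+)$, and let $R\to\infty$. The limit is
$$Z(w)=e^{-\beta j}\Big\langle\prod_{i:\ i\text{-th letter is }\ominus}e^{-2\beta\sigma_{i,1}}\Big\rangle .$$
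Here $j$ is the number of sign changes in $\oplus w\oplus$, and $\langle\cdot\rangle$ is the plus state of the half-plane with a plus wall. Thus $Z(\emptyset)=1$, $Z(\oplus w)=Z(w\oplus)=Z(w)$, and $Z$ is unchanged when a word is read backwards.

Put
$$K(n)=Z(\ominus^n),\qquad \theta=e^{-2\beta}\coth\beta,\qquad \kappa(n)=\theta^{-n}K(n).$$
The condition $\beta>\beta_c$ means exactly that $\theta<1$. By duality, $K(n)$ for $n\geq1$ is a constant multiple of the high-temperature boundary two-point function. McCoy and Wu [7, Chapter VII] computed this function, and their result gives
$$C^{-1}(n+1)^{-3/2}\le\kappa(n)\le C(n+1)^{-3/2}\qquad(n\ge0).\tag{1}$$

By (M), the ratio $Z(ab)/(Z(a)Z(b))$ does not decrease when letters of $a$ or $b$ are changed to $\ominus$. In particular $K(n+1)/K(n)$ is nondecreasing, and by (1) its limit is $\theta$. Hence, for all words $a,b$,
$$Z(a\ominus)\le\theta Z(a),\qquad 1\le\frac{Z(ab)}{Z(a)Z(b)}\le\frac{Z(a\ominus^{|b|})}{Z(a)K(|b|)}\le\frac1{\kappa(|b|)}.\tag{2}$$
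The first inequality also shows that $\kappa$ is nonincreasing.

## 3. Four boundary arcs

Split $\partial Q$ into four consecutive arcs $I,A,J,B$, with $I$ and $J$ nonempty. Let $\mathcal Z_{st}(a,b)$ be the partition function with constant spins $s$ on $I$ and $t$ on $J$, and arbitrary configurations $a$ on $A$ and $b$ on $B$. Put
$$D(a,b)=\mathcal Z_{++}(a,b)\mathcal Z_{--}(a,b)-\mathcal Z_{+-}(a,b)\mathcal Z_{-+}(a,b).$$
By (M), $D\ge0$.

**Lemma 1.**

(i) $D(a,b)=D(\bar a,b)$.

(ii) $\displaystyle D(a,b)\le \mathcal Z_{--}(a,b)\,\frac{\mathcal Z_{++}(a,+)\,\mathcal Z_{++}(+,b)}{\mathcal Z_{++}(+,+)}$. *The same bound holds with $+$ and $-$ exchanged.*

Part (i) is a case of the planar identities of Groeneveld, Boel and Kasteleyn [8]. We prove it by the usual duplication of the system, as in [9]. Part (ii) is a standard cluster exploration.

*Proof.* (i) Consider pairs $(\sigma,\tau)$ with boundary values $(+,a,t,b)$ and $(-,a,-t,b)$ on $(I,A,J,B)$, where $t=\pm1$. Then $D$ is the sum of their product weights, each taken with the sign $t$.

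Fix the set $S=\{\sigma\ne\tau\}$, which contains $I\cup J$ and misses $A\cup B$. An edge $xy$ between $S$ and $Q\setminus S$ has $\sigma_x\sigma_y+\tau_x\tau_y=0$. So flipping both $\sigma$ and $\tau$ on a connected component of $S$, or of $Q\setminus S$, preserves the weight.

If $S$ does not connect $I$ to $J$, flip the component of $J$. This reverses $t$, so these terms cancel. Otherwise, by planarity, $Q\setminus S$ does not connect $A$ to $B$. Flipping the component of $A$ then replaces $a$ by $\bar a$ and keeps $b$ and $t$.

(ii) For $U\subset\partial Q$, let $\xi^U$ be $\xi$ with the spins in $U$ set to $+$. We claim that
$$\mathcal Z(\xi;\text{ no minus path joins }A\text{ to }B)\le\frac{\mathcal Z(\xi^A)\mathcal Z(\xi^B)}{\mathcal Z(\xi^{A\cup B})}.\tag{3}$$
Let $E_\Gamma$ be the event that $\Gamma$ is the set of sites joined to $A$ by minus paths. Consider a possible value $\Gamma$ that misses $B$. On $E_\Gamma$, all outside neighbours of $\Gamma$ are plus. By the Markov property, the ratio $\mathcal Z(\xi;E_\Gamma)/\mathcal Z(\xi^B;E_\Gamma)$ is unchanged if the spins in $\Gamma$ are fixed to plus instead of minus. All of $A$ is then plus, so by (M) the ratio is at most $\mathcal Z(\xi^A)/\mathcal Z(\xi^{A\cup B})$. Multiplying by $\mathcal Z(\xi^B;E_\Gamma)$ and summing over $\Gamma$ gives (3).

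A minus path from $A$ to $B$ and a plus path from $I$ to $J$ cannot both exist. Apply (3) to $A,B$, and its spin-flipped version to $I,J$:
$$\mathcal Z_{++}(a,b)\le\frac{\mathcal Z_{++}(a,+)\mathcal Z_{++}(+,b)}{\mathcal Z_{++}(+,+)}+\frac{\mathcal Z_{+-}(a,b)\mathcal Z_{-+}(a,b)}{\mathcal Z_{--}(a,b)}.$$
This is (ii). The other version follows by flipping all spins. ∎

## 4. A renewal inequality

Define the weight of a word by
$$u(w)=\theta^{-|w|}\,\frac{Z(w)}{Z(\bar w)}.$$
In particular $u(\ominus^m)=\kappa(m)$.

**Lemma 2.** *For all words $a,b$ and all $m\ge0$,*
$$u(a{\oplus}b)-u(a{\ominus}b)\le u(a\oplus)\,u(b),\tag{4}$$
$$u(a{\oplus}\ominus^m)-u(a{\ominus}\ominus^m)\ge(1-\theta^2)\,u(a\oplus)\,\kappa(m).\tag{5}$$

*Proof.* Apply Lemma 1 with $J$ a block of $j$ wall sites between $a$ and $b$, and with $I$ the rest of the boundary. As $R\to\infty$, the quantity $D/\mathcal Z(+)^2$ tends to
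$$D_j(a,b)=Z(a{\oplus^j}b)\,Z(\bar a{\oplus^j}\bar b)-Z(a{\ominus^j}b)\,Z(\bar a{\ominus^j}\bar b).$$
By the definition of $u$,
$$u(a{\oplus}b)-u(a{\ominus}b)=\theta^{-|a|-1-|b|}\frac{D_1(a,b)}{Z(\bar a{\oplus}\bar b)\,Z(\bar a{\ominus}\bar b)}.\tag{6}$$
Lemma 1(ii) gives $D_1(a,b)\le Z(\bar a{\oplus}\bar b)Z(a)Z(b)$, and (2) gives $Z(\bar a{\ominus}\bar b)\ge Z(\bar a\ominus)Z(\bar b)$. This proves (4).

For (5), fix an integer $l$. For a word $a$ of length $k\le l$, and for $k\le x\le l$, put
$$p(x)=\frac{Z(a{\oplus^{x-k}}\ominus^{l-x})}{Z(a)},\qquad q(x)=Z(\bar a\ominus^{x-k}),\qquad e_a(x)=p(x)-\frac{q(x)}{q(k)}\,p(k).$$
Then $e_a(k)=0$, and $e_a(x)=D_{x-k}(a,\ominus^{l-x})/(Z(a)Z(\bar a))$ for $x>k$. So $e_a\ge0$, and $e_a=e_{\bar a}$ by Lemma 1(i). Appending $\oplus$ to $a$ changes neither $p$ nor $q$. Therefore
$$e_{a\oplus}(x)=e_a(x)-\frac{q(x)}{q(k+1)}\,e_a(k+1)\qquad(k<x\le l).$$

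We claim that $d_a(x):=K(l-x)-e_a(x)$ satisfies
$$d_a(x+1)\le\theta\,d_a(x)\qquad(k\le x<l).$$
For the empty word, $d_a(x)=K(x)K(l)$, and the claim follows from (2). The claim passes from $a$ to $\bar a$, because $d_a=d_{\bar a}$. It passes from $a$ to $a\oplus$, because $d_{a\oplus}-d_a$ is a nonnegative multiple of $q$, and $q(x+1)\le\theta q(x)$ by (2). These two operations generate all words, so the claim holds.

Now take $l=k+1+m$. Then $d_a(k+1)\le\theta d_a(k)=\theta K(m+1)\le\theta^2K(m)$. In other words,
$$D_1(a,\ominus^m)\ge(1-\theta^2)K(m)Z(a)Z(\bar a).$$
Substituting this into (6) gives (5). ∎

Build any word $w$ from $\ominus^{|w|}$ by turning on its plus letters one at a time, from left to right. Summing (4) and (5) over these steps gives the **renewal inequality**
$$(1-\theta^2)\sum_{w=ab}^{*}u(a)\,\kappa(|b|)\ \le\ u(w)\ \le\ \sum_{w=ab}^{*}u(a)\,\kappa(|b|).\tag{7}$$
The starred sums run over the splittings $w=ab$ in which $a$ is empty or ends in $\oplus$. The mirror image of (7) also holds, since $u$ is unchanged when words are read backwards.

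## 5. Gluing two half-planes

We use the usual monotone candidate for $g$; compare [2, 10]. Let $\Lambda\subset\mathbb Z^2$ be a finite set containing the origin, and let $\mu_\Lambda^+$ be the Ising measure on $\Lambda$ with plus boundary condition. Put
$$g_\Lambda(\omega)=\mu^+_\Lambda\big(X_0=+\ \big|\ X_k=\omega_k\text{ for all }k\ge1\text{ with }(k,0)\in\Lambda\big).$$
This function is continuous. By FKG it is nondecreasing in $\omega$ and nonincreasing in $\Lambda$. Hence
$$g=\inf_\Lambda g_\Lambda$$
is nondecreasing and upper semicontinuous. Our task is to prove lower semicontinuity. For a word $w$, we write $g(w)$ for $g(w\oplus^\infty)$.

Given $M\ge0$, define a vector $F_w$, indexed by the words $\zeta$ of length $M$, by
$$F_w(\zeta)=Z(\zeta w).$$
Let $\|\cdot\|$ be the Euclidean norm, and let $\Pi$ be the projection onto the coordinates $\zeta$ that end in $\oplus$. Then
$$g(w)=\lim_{M\to\infty}\frac{\|\Pi F_w\|^2}{\|F_w\|^2}.\tag{8}$$
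To see this, take for $\Lambda$ the box $(-R,R)^2$ without the sites $(x,0)$, $x\le-M$. The two half-boxes are independent given the axis, and each carries half of every coupling along the axis. So the spins $\zeta=(X_{-M+1},\dots,X_0)$ have a normalised weight that tends to $Z(\zeta w)^2$ as $R\to\infty$. Now let $M\to\infty$.

**Lemma 3.** *For all $M$ and $w$,*
$$Z(w)\|F_\emptyset\|\le\|F_w\|\le CZ(w)\|F_\emptyset\|.$$

*Proof.* The lower bound follows from (2). For the upper bound, let $m=|w|$. In the $i$-th term of each sum below, write $\zeta=ab$ with $|b|=i$. By (2), the upper bound in (7), and (2) again,
$$\frac{Z(\zeta w)}{Z(w)}\le\frac{Z(\zeta\ominus^m)}{K(m)}\le\sum_{i=0}^M\frac{K(i+m)}{K(m)}\,\frac{Z(a)Z(\bar a\bar b)}{Z(\bar a)}\le\sum_{i=0}^M\frac{\theta^i}{\kappa(i)}\,Z(a\bar b).$$
For each $i$, the map $ab\mapsto a\bar b$ permutes the words of length $M$. The triangle inequality therefore gives the claim with $C=\sum_{i\ge0}\theta^i/\kappa(i)$, which is finite by (1). ∎

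## 6. Proof of the Theorem

Fix $\omega$ and put $w_k=\omega_1\cdots\omega_k$. Define the contact weights
$$u_0=1,\qquad u_k=u(w_k)\,\mathbf 1\{\omega_k=+\}\quad(k\ge1).$$

**Proposition.** *For all $n,m\ge1$,*
$$g(\omega)-g(w_n\ominus^m)\le C\min\Big\{\Big(\sum_{k\le n}u_k\Big)^{-1},\ \sum_{k>n}u_k\Big\}.$$

*Proof of the first bound.* Write $w=w_n$. We show that $F_w$ and $F_{w\ominus^m}$ are nearly parallel.

Apply the sign-exchanged version of Lemma 1(ii) to a word ${\ominus}a{\ominus^m}$. Take $I$ to be its first site and $J$ its last $m$ sites. Take $B$ to be the boundary outside the word, carrying plus spins. We obtain
$$0\le Z(a)Z({\ominus}a{\ominus^m})-Z(a\ominus^m)Z(\ominus a)\le Z(a)Z(\bar a)K(|a|+1+m).$$
Put $\psi(v)=Z(v\ominus^m)/Z(v)$. If $v'$ is the word $v$ without its first letter, then
$$0\le\psi(v)-\psi(v')\le K(|v|+m)\,\frac{Z(\bar v)}{Z(v)}.$$
When the first letter is $\ominus$, this is the preceding inequality. When it is $\oplus$, the difference is zero.

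Remove the letters of $\zeta$ from $\zeta w$ one at a time, add these bounds, and multiply by $Z(\zeta w)$. Again writing $\zeta=ab$ with $|b|=i$, we get
$$0\le F_{w\ominus^m}(\zeta)-\psi(w)F_w(\zeta)\le K(n+m)\sum_{i=1}^M\theta^iG_i(\zeta),\qquad G_i(ab)=\frac{Z(abw)}{Z(bw)}\,Z(\bar b\bar w).$$
Apply Lemma 3 to the sum over $a$, then (2), then Lemma 3 again:
$$\|G_i\|^2\le C\sum_{a,b}Z(a)^2Z(\bar b\bar w)^2\le C\|F_{\bar w}\|^2\le CZ(\bar w)^2\|F_\emptyset\|^2 .$$
Also $\|F_{w\ominus^m}\|\ge Z(w\ominus^m)\|F_\emptyset\|$. Hence
$$\frac{\|F_{w\ominus^m}-\psi(w)F_w\|}{\|F_{w\ominus^m}\|}\le C\,\frac{K(n+m)Z(\bar w)}{Z(w\ominus^m)}=C\,\frac{\kappa(n+m)}{u(w\ominus^m)}\le\frac{C}{\sum_{k\le n}u_k}.$$
The last step uses the lower bound in (7) and the fact that $\kappa$ is nonincreasing.

For nonzero vectors $F,G$, the numbers $\|\Pi F\|^2/\|F\|^2$ and $\|\Pi G\|^2/\|G\|^2$ differ by at most $4\|F-G\|/\|F\|$. So (8) gives $g(w)-g(w\ominus^m)\le C/\sum_{k\le n}u_k$. Since $g(\omega)\le g(w)$, the first bound follows.

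*Proof of the second bound.* We may assume that $\varepsilon=\sum_{k>n}u_k$ is finite. We show that a long block of $\omega$ can be replaced by minuses at little cost.

Take $N=2(n+m)$. For integers $t\in[N/2,N]$, put
$$v_t=w_n\,{\ominus^{t-n}}\,\omega_{t+1}\cdots\omega_N .$$
Define the contact weights seen from the right end by
$$U_N=1,\qquad U_l=u(\omega_{l+1}\cdots\omega_N)\,\mathbf 1\{\omega_{l+1}=+\}\quad(0\le l<N).$$
The mirror image of (7), together with (1), gives
$$\sum_{l=0}^NU_l\le CN^{3/2}u(w_N).\tag{9}$$

Pass from $v_t$ to $w_N$ by restoring the plus letters from left to right. By (4) and the mirror image of (7),
$$u(w_N)-u(v_t)\le\sum_{k=n+1}^tu_k\,u({\ominus^{t-k}}\omega_{t+1}\cdots\omega_N)\le\sum_{k=n+1}^t\ \sum_{l=t}^Nu_k\,\kappa(l-k)\,U_l .$$
By (1), $\kappa(l-k)\le C(t-k+1)^{-3/4}(l-t+1)^{-3/4}$. So the right side is at most $CA_tB_t$, where
$$A_t=\sum_{k=n+1}^t\frac{u_k}{(t-k+1)^{3/4}},\qquad B_t=\sum_{l=t}^N\frac{U_l}{(l-t+1)^{3/4}} .$$
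Summing over $t$ gives $\sum_tA_t\le CN^{1/4}\varepsilon$ and, by (9), $\sum_tB_t\le CN^{7/4}u(w_N)$. There are at least $N/2$ values of $t$. By the Cauchy–Schwarz inequality,
$$\min_tA_tB_t\le\frac4{N^2}\Big(\sum_tA_t\Big)\Big(\sum_tB_t\Big)\le C\varepsilon\,u(w_N).$$
Thus for some $t$ we have
$$r:=\frac{u(v_t)}{u(w_N)}\ge1-C\varepsilon .$$

Since $v_t\le w_N$, we can use (M) to compare the boundary spins outside these words with all minus and with all plus. For every $\zeta$ this gives
$$\frac{Z(\bar w_N)}{Z(\bar v_t)}\le\frac{Z(\zeta w_N)}{Z(\zeta v_t)}\le\frac{Z(w_N)}{Z(v_t)} .$$
The left side is $r$ times the right side. So $r\le1$, and (8) yields
$$g(v_t)\ge r^2g(w_N)\ge g(w_N)-C\varepsilon.$$
Finally, monotonicity gives $g(w_N)\ge g(\omega)$ and, because $t\ge n+m$, also $g(w_n\ominus^m)\ge g(v_t)$. ∎

*Proof of the Theorem.* Let $\delta_n$ be the right side of the Proposition. Whether $\sum u_k$ converges or diverges, $\delta_n\to0$. If $\omega'$ begins with $w_n$, then monotonicity and upper semicontinuity give
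$$g(\omega')\ge g(w_n\ominus^\infty)\ge\limsup_{m\to\infty}g(w_n\ominus^m)\ge g(\omega)-\delta_n .$$
So $g$ is lower semicontinuous at every $\omega$, and therefore continuous.

By Dini's theorem, $g_\Lambda\to g$ uniformly along boxes $\Lambda\uparrow\mathbb Z^2$. For any local function $f$ of $X_1,X_2,\dots$, we can therefore pass to the limit in
$$\mu_\Lambda^+(f\,\mathbf 1\{X_0=+\})=\mu_\Lambda^+(f\,g_\Lambda).$$
This identifies $g$ as the required conditional probability. Given its neighbours, a spin takes each value with probability at least $(1+e^{8\beta})^{-1}$. Hence $0<g<1$. ∎

## Appendix. The McCoy–Wu estimate (1)

This appendix only reproves a classical result. It uses the disorder variables of Kadanoff and Ceva [11] and their well-known massive harmonicity; see for example [12].

Put $c=\cosh2\beta$, $s=\sinh2\beta$ and $h(n)=\langle\prod_{i=1}^ne^{-2\beta\sigma_{i,1}}\rangle$. Then $K(n)=e^{-2\beta}h(n)$ for $n\ge1$, and $\theta=(c-s)(c+1)/s$.

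**Linear relations.** For $x\in\mathbb Z$ and $y\ge0$, take the dual path that goes horizontally from $(\frac12,\frac12)$ to $(x+\frac12,\frac12)$, and then up to $(x+\frac12,y+\frac12)$. Let $\nu_{x,y}$ be the product of $e^{-2\beta\sigma_i\sigma_j}=c-s\sigma_i\sigma_j$ over the edges $ij$ it crosses. Inserting $\nu_{x,y}$ reverses those couplings, so $\langle\nu_{x,y}\rangle\le1$ by the high-temperature expansion.

Let $L_y(x),R_y(x),L'_y(x),R'_y(x)$ be the values of $\langle\nu_{x,y}\sigma_i\rangle$ for
$$i=(x,y),\quad(x+1,y),\quad(x,y+1),\quad(x+1,y+1),$$
respectively. On the wall we adjust signs by setting $L_0=\delta-f$ and $R_0=\delta+f$, where $\delta=\mathbf 1_{\{0\}}$ and $f(x)=\operatorname{sgn}(x)h(|x|)$. All these functions are bounded by 1 in absolute value. Let $z$ be the shift $(z\phi)(x)=\phi(x-1)$. For $y\ge0$,
$$L_{y+1}=cL'_y-sR'_y,\qquad R_{y+1}=cR'_y-sL'_y,$$
$$-L_y=z(cR_y-sR'_y),\qquad L'_y=z(cR'_y-sR_y).$$

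The first line comes from extending the path up by one step. For the second line with $y\ge1$, flip the column of spins $\{x\}\times[1,y]$. This replaces $\nu_{x,y}$ by $\nu_{x-1,y}(c-s\sigma_{x,y}\sigma_{x,y+1})$ and changes the sign of $\sigma_{x,y}$. For $y=0$, use $\nu_{x,0}=\nu_{x-1,0}(c\mp s\sigma_{x,1})$, with the upper sign for $x\ge1$ and the lower sign for $x\le0$.

Eliminating $L'_y$ and $R'_y$ gives
$$\binom{L_{y+1}}{R_{y+1}}=\frac1s\begin{pmatrix}c&-s\\-s&c\end{pmatrix}\begin{pmatrix}c&z\\z^{-1}&c\end{pmatrix}\binom{L_y}{R_y}.$$
Put $P_y=(L_y+R_y)/2$. Then $P_0=\delta$, the function $P_1$ is even, and
$$P_1(0)=\frac{c-s}{s}\big(c-h(1)\big),\qquad P_1(x)=\frac{c-s}{2s}\big(h(x-1)-h(x+1)\big)\quad(x\ge1).\tag{10}$$

**Solution.** The transfer matrix above has determinant 1 and trace $2H(z)$, where $H(z)=c^2/s-(z+z^{-1})/2$. By Cayley–Hamilton,
$$P_{y+1}+P_{y-1}=2H(z)P_y\qquad(y\ge1).$$
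So at each site above the wall, $P$ equals $s/(2c^2)<\frac14$ times the sum of its four neighbouring values. There is therefore only one bounded solution with $P_0=\delta$. It is
$$P_y(x)=\frac1{2\pi i}\oint_{|t|=1}t^{x-1}\lambda(t)^y\,dt,\qquad\text{where }\lambda+\lambda^{-1}=2H(t),\quad|\lambda|<1.$$

Inside the unit disc, $\lambda$ is analytic off the segment $[\theta',\theta]\subset(0,1)$ on which $H$ increases from $-1$ to $1$. Shrinking the contour onto this segment gives, for $x\ge1$,
$$P_1(x)=\frac1\pi\int_{\theta'}^{\theta}t^{x-1}\sqrt{1-H(t)^2}\,dt .$$
Since $1-H$ has a simple zero at $\theta$, this lies between two positive multiples of $x^{-3/2}\theta^x$.

Finally, $\sum_xP_1(x)=\lambda(1)=\theta$. By (10), the same sum equals $\theta-\frac{c-s}{s}\lim_n\big(h(n)+h(n+1)\big)$. Since $h>0$, it follows that $h(n)\to0$. Then (10) gives
$$h(n)=\frac{2s}{c-s}\sum_{j\ge0}P_1(n+1+2j),$$
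which proves (1). ∎

## References

1. R. H. Schonmann, Projections of Gibbs measures may be non-Gibbsian, *Comm. Math. Phys.* 124 (1989).
2. S. A. Bethuelsen and D. Conache, One-sided continuity properties for the Schonmann projection, *J. Stat. Phys.* 172 (2018); arXiv:1802.02059.
3. A. van Enter and S. Shlosman, The Schonmann projection: how Gibbsian is it?, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024); arXiv:2102.10622.
4. D. Ioffe, S. Ott, Y. Velenik and V. Wachtel, Invariance principle for a Potts interface along a wall, *J. Stat. Phys.* 180 (2020).
5. M. E. Fisher, Walks, walls, wetting, and melting, *J. Stat. Phys.* 34 (1984).
6. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
7. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
8. J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Correlation-function identities for general planar Ising systems, *Physica A* 93 (1978).
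9. J. L. Lebowitz, GHS and other inequalities, *Comm. Math. Phys.* 35 (1974).
10. R. Fernández and C.-E. Pfister, Global specifications and nonquasilocality of projections of Gibbs measures, *Ann. Probab.* 25 (1997).
11. L. P. Kadanoff and H. Ceva, Determination of an operator algebra for the two-dimensional Ising model, *Phys. Rev. B* 3 (1971).
12. D. Chelkak, C. Hongler and R. Mahfouf, Magnetization in the zig-zag layered Ising model and orthogonal polynomials, arXiv:1904.09168.
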